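\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\Hpq}{\mathbb H^{p,q}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sca}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title[Causal actions and invariant spheres]{Causal actions and invariant spheres\\ in anti-de Sitter and pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
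Let $\Gamma$ be a torsion-free discrete group of isometries of $\AdS_{n+1}$ preserving a nonelementary closed achronal set $\Lambda$ at infinity. For $n=2$, Barbot proved that the quotient of the invisible domain $E(\Lambda)$ is strongly causal. We show that this quotient is causally continuous for every $n$, that it is causally simple for $n=2$, and that neither conclusion can be strengthened. For arbitrary generic $\Lambda$ we determine when the conformal completion of the quotient is globally hyperbolic.

In the pseudo-hyperbolic space $\Hpq$ we prove that every invariant nonelementary achronal set extends to an invariant achronal $(p-1)$-sphere, which can be taken acausal if the set is acausal and the group discrete. It follows that every torsion-free $\Hpq$-convex cocompact group is the fundamental group of a compact aspherical $p$-manifold, possibly with boundary.
\end{abstract}

\maketitle

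\section{Introduction}

Let $V=\R^p\oplus\R^{q+1}$, with $p\geq2$ and $q\geq1$, carry the standard form $\sca{\cdot}{\cdot}$ which is positive on $\R^p$ and negative on $\R^{q+1}$. In the sphere $P_+(V)$ of rays, the negative rays form the pseudo-hyperbolic space $\Hpq$ and the isotropic rays form its boundary $\Ein$. For $(p,q)=(n,1)$ this is the anti-de Sitter space $\AdS_{n+1}$, bounded by the Einstein universe.

A Kleinian group acts properly on the closed ball minus its limit set. Barbot \cite{B1} found a substitute for this fact in $\AdS_3$: the group should preserve an achronal set at infinity, and one should keep only the points which are not causally related to this set. We address two questions:
\begin{itemize}
\item What are the exact causal properties of the resulting quotients, in every dimension?
\item In higher signature, does such a group still act on a spacelike ball of dimension $p$, as a Kleinian group does?
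\end{itemize}

\subsection{Invisible domains}
A nonempty closed set $\Lambda\subset\Ein$ is \emph{achronal} if $\sca{\lambda}{\mu}\leq0$ for all $\lambda,\mu\in\Lambda$, and \emph{acausal} if the inequality is strict for $\lambda\ne\mu$. (These sets are called non-positive and negative in \cite{DGK1,BK}.) Put
\[
U(\Lambda)=\{x\in P_+(V):\sca{x}{\lambda}<0\ \text{ for all }\lambda\in\Lambda\}.
\]
The \emph{invisible domain} is $E(\Lambda)=U(\Lambda)\cap\Hpq$, and its conformal boundary is $\Omega(\Lambda)=U(\Lambda)\cap\Ein$. We call $\Lambda$ \emph{generic} if $U(\Lambda)\neq\emptyset$. We call it \emph{nonelementary} if it lies in no lightcone, i.e.\ if $\Lambda^\perp$ contains no nonzero isotropic vector. Nonelementary sets are generic. In $\AdS_3$ these are the notions of \cite{B1}.

\subsection{Proper and causal actions}
The main theorem of \cite{B1} (Theorem 10.1) says that, for $n=2$ and $\Lambda$ nonelementary, the quotient $M_\Lambda(\Gamma)=\Gamma\backslash E(\Lambda)$ is a strongly causal spacetime. Strong causality is a low level of the causal hierarchy \cite{HS,MS}:
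\begin{multline*}
\text{globally hyperbolic}\Rightarrow\text{causally simple}\Rightarrow\text{causally continuous}\\
\Rightarrow\text{stably causal}\Rightarrow\text{strongly causal}.
\end{multline*}
We find the optimal level in each dimension.

\begin{thm}\label{thm.A}
Let $n\geq2$, and let $\Gamma\subset\SO_0(n,2)$ be a torsion-free discrete group preserving a nonelementary achronal set $\Lambda\subset\partial\AdS_{n+1}$. Then $\Gamma$ acts freely and properly on $E(\Lambda)\cup\Omega(\Lambda)$, and:
\begin{enumerate}
\item $M_\Lambda(\Gamma)$ is causally continuous. In particular it has a time function.
\item If $n=2$, it is causally simple. For each $n\geq3$ there are examples which are not causally simple.
\item It is globally hyperbolic if and only if $\Omega(\Lambda)$ is empty.
\end{enumerate}
\end{thm}

\subsection{Arbitrary achronal sets and the conformal boundary}
For elementary $\Lambda$ the action need not be proper. For instance, if $\Lambda=\{\lambda,\mu\}$ is acausal, a boost of $\Lambda^\perp$ fixes the point $\lambda+\mu$ of $E(\Lambda)$. But elementary sets include those defining the single BTZ black holes \cite{B2}, and the next statement covers them. We say that $\Lambda$ is \emph{absorbing} for $\Gamma$ if the orbits of the points of $E(\Lambda)$ accumulate only in the convex hull $\Conv(\Lambda)$.

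\begin{thm}\label{thm.B}
Let $\Gamma\subset\SO_0(n,2)$ be a torsion-free discrete group preserving a generic achronal set $\Lambda$.
\begin{enumerate}
\item If $\Gamma$ acts properly on $E(\Lambda)$ with strongly causal quotient, then this quotient is causally continuous.
\item $\Gamma$ acts properly on $E(\Lambda)\cup\Omega(\Lambda)$, with a quotient which is globally hyperbolic as a spacetime with timelike boundary, if and only if $\Lambda$ is absorbing. This is the case whenever $\Lambda$ is nonelementary and acausal.
\end{enumerate}
\end{thm}

Proposition~\ref{pro.critere} gives a necessary and sufficient condition for the hypothesis of (1).

\subsection{Invariant spheres}
Achronal sets are graphs of $1$-Lipschitz maps from subsets of $\Sp^{p-1}$ to $\Sp^q$. An \emph{achronal sphere} is such a graph over the whole of $\Sp^{p-1}$. For $q=1$ an invariant achronal set is contained in an invariant sphere, since one can take the largest Lipschitz extension; this is used throughout \cite{B1}. For $q\geq2$ there is no largest extension. Nor can one average, because the group does not preserve the product $\Sp^{p-1}\times\Sp^q$. The result is nevertheless true.

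\begin{thm}\label{thm.C}
Let $\Gamma$ be a subgroup of $\OO(p,q+1)$ preserving an achronal set $\Lambda$.
\begin{enumerate}
\item If $\Lambda$ is nonelementary, it is contained in a $\Gamma$-invariant achronal sphere $\Sigma$ without opposite points.
\item Suppose that $\Gamma$ is discrete and that $\Lambda$ is acausal with at least two points. If $\Lambda$ is nonelementary, or more generally absorbing, it is contained in a $\Gamma$-invariant acausal sphere $\Sigma$.
\end{enumerate}
In both cases $\Gamma$ preserves a complete maximal spacelike $p$-submanifold of $E(\Lambda)$ with ideal boundary $\Sigma$. Conversely, a group preserving a complete maximal spacelike $p$-submanifold preserves a nonelementary achronal set.
\end{thm}

The passage from spheres to submanifolds is the theorem of Seppi, Smith and Toulisse \cite{SST}. What is new is the existence of the spheres.

\subsection{Convex cocompact groups}
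The $\Hpq$-convex cocompact groups of Danciger, Gu\'eritaud and Kassel are the projective Anosov groups with acausal limit set \cite{DGK1,DGK2}. When the limit set is a $(p-1)$-sphere, they are virtually fundamental groups of closed aspherical $p$-manifolds (\cite{ABBZ} for $q=1$, \cite{SST} in general). We remove the assumption on the limit set.

\begin{cor}\label{cor.D}
Let $\Gamma$ be an infinite $\Hpq$-convex cocompact group with limit set $\Lambda$. Then $\Gamma$ preserves a closed $p$-ball $S\cup\Sigma$, where $S$ is a complete maximal spacelike submanifold and $\Sigma\supset\Lambda$ is an acausal sphere. The action on $(S\cup\Sigma)\setminus\Lambda$ is proper and cocompact. In particular:
\begin{enumerate}
\item if $\Gamma$ is torsion-free, it is the fundamental group of a compact aspherical $p$-manifold, possibly with boundary;
\item if $p=3$, then $\Gamma$ has a finite index subgroup isomorphic to a convex cocompact Kleinian group.
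\end{enumerate}
\end{cor}

\subsection*{Related work}
Strong causality of $M_\Lambda(\Gamma)$ in higher dimensions is stated in the survey \cite[\S4.4]{B3}. Sma\"{\i} \cite{Sm} treated the case where $\Gamma$ is Anosov and $\Lambda$ is its acausal limit set. She obtained global hyperbolicity and spatial compactness for the double of the conformal completion, which gives the conclusion of Theorem~\ref{thm.B}(2) in that case. Quotients by cyclic groups are studied in \cite{FMRS}. We make no Anosov assumption, and the difficulty comes from sequences which contract onto a lightlike geodesic rather than onto a point.

Normalised limits of matrices are a standard tool for groups preserving convex cones; see e.g.\ \cite{Be}. Theorem~\ref{thm.C} is an equivariant Kirszbraun theorem. Its proof by self-dual cones is analogous to the extension of monotone operators by self-conjugate convex functions \cite{BW}. That method was made equivariant in \cite{CSS} for groups preserving a norm, which ours do not. Lemma~\ref{lem.kirszbraun} is a Euclidean form of the analysis of the stretch locus by Gu\'eritaud and Kassel \cite{GK}.

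\section{General notions}

\subsection{Causality notions}
A spacetime is a time-oriented Lorentzian manifold, possibly with timelike boundary \cite{AFS}. We write $x\leq y$ if $x=y$ or if a future causal curve joins $x$ to $y$, and $x\ll y$ if a future timelike curve does. The corresponding futures and pasts are $J^\pm(x)$ and $I^\pm(x)$. A set is \emph{causally convex} if it contains every causal curve joining two of its points. A spacetime is \emph{strongly causal} if every point has arbitrarily small causally convex neighborhoods. A strongly causal spacetime is
\begin{itemize}
\item \emph{causally continuous} if $y\in\overline{I^+(x)}\iff x\in\overline{I^-(y)}$;
\item \emph{causally simple} if all the sets $J^\pm(x)$ are closed;
\item \emph{globally hyperbolic} if all the diamonds $J^+(x)\cap J^-(y)$ are compact.
\end{itemize}

\subsection{Achronal sets and cones}\label{sub.cones}
We use the same letter for a ray and for a vector spanning it. Let $J$ be the involution equal to $1$ on $\R^p$ and to $-1$ on $\R^{q+1}$. Then $(x,y)=\sca{Jx}{y}$ is a Euclidean product, with norm $\|\cdot\|$, and $\|\gamma^{-1}\|=\|\gamma\|$ for $\gamma\in\OO(p,q+1)$.

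Let $\overline\D{}^p=\{u=(u',u_0)\in\Sp^p:u_0\geq0\}$. The map $(u,\theta)\mapsto(u',\theta)$ identifies $\overline\D{}^p\times\Sp^q$ with $\Hpq\cup\Ein$, and $\Sp^{p-1}\times\Sp^q$ with $\Ein$. For non-positive vectors put
\[
\beta(x,y)=\sca{x}{y}+\sqrt{\sca{x}{x}\sca{y}{y}} .
\]
If $x$ and $y$ correspond to $(u,\theta)$ and $(w,\eta)$, and $d$ is the spherical distance, then
\begin{equation}\label{eq.beta}
\beta(x,y)=\cos d(u,w)-\cos d(\theta,\eta).
\end{equation}
This gives the description of achronal sets as $1$-Lipschitz graphs. It also shows that an achronal sphere $\Sigma$ is \emph{maximal}: a point $x\in\Ein$ with $\sca{x}{\Sigma}\leq0$ belongs to $\Sigma$. In particular, $\Sigma$ contains the nonzero positive combinations of any family of its points which are mutually orthogonal. A \emph{lightlike segment} is the segment joining two orthogonal points of $\Ein$ which are neither equal nor opposite.

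The dual of a closed convex cone $C\subset V$ is $C^*=\{x:\sca{x}{C}\leq0\}$. Its interior consists of the vectors which are negative against $C\setminus\{0\}$. We say that $C$ is \emph{achronal} if $C\subset C^*$, and \emph{nonelementary} if moreover $C^\perp$ contains no nonzero isotropic vector. In that case:
\begin{itemize}
\item $C^\perp$ is definite, so that $V=\operatorname{span}(C)\oplus C^\perp$;
\item $C$ contains no line, since such a line would be isotropic and contained in $C^\perp$;
\item the relative interior of $C$ lies in $\Int C^*$, since a vector of $C$ orthogonal to a relative interior point is isotropic and lies in $C^\perp$.
\end{itemize}

Let $C(\Lambda)$ be the closed convex cone generated by an achronal set $\Lambda$. Its rays form $\Conv(\Lambda)$, and the rays of $\Int C(\Lambda)^*$ form $U(\Lambda)$. If $\Lambda$ is generic, $C(\Lambda)$ contains no line and consists of the finite nonnegative combinations of points of $\Lambda$. Moreover $E(\Lambda)\neq\emptyset$: it contains $x+s\lambda$ for $x\in U(\Lambda)$, $\lambda\in\Lambda$ and $s$ large. If $\Lambda$ is generic and acausal, a convex subset of $C(\Lambda)$ made of isotropic vectors is contained in a single ray of $\Lambda$.

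\subsection{The conformal model}
In this paragraph $(p,q)=(n,1)$. The universal cover of $\AdS_{n+1}\cup\Ein$ is conformal to the cylinder $\overline\D{}^n\times\R$. There $(u,t)\leq(w,s)$ if and only if $s-t\geq d(u,w)$, and $\ll$ corresponds to strict inequality. The following description is essentially that of \cite[\S8]{B1}.

\begin{lem}\label{lem.modele}
Let $\Lambda$ be generic and let $N=E(\Lambda)\cup\Omega(\Lambda)$.
\begin{enumerate}
\item $N$ lifts bijectively to a bounded, causally convex open subset of the cylinder. The causal relations of $N$, of $E(\Lambda)$ and of $\Omega(\Lambda)$ are the restrictions of that of the cylinder.
\item Points $x,y\in N$ are causally related if and only if $\beta(x,y)\geq0$, and chronologically related if and only if $\beta(x,y)>0$.
\item If $\xi\in\Ein$ lies in the closure of $N$ but not in $\Conv(\Lambda)$, then $\sca{\xi}{y}>0$ for some $y\in\Omega(\Lambda)$.
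\end{enumerate}
\end{lem}

\begin{proof}
Fix $\omega\in\Lambda$, with lift $(u_\omega,0)$. The set $\{\sca{\cdot}{\omega}<0\}$ lifts bijectively to $\mathcal P=\{|t|<d(u,u_\omega)\}$. A spherical triangle has perimeter at most $2\pi$. Hence for $(u,t)\in\mathcal P$ and $(w,s)\in\overline{\mathcal P}$ we have $|t-s|<2\pi-d(u,w)$. By \eqref{eq.beta}, $\beta$ then has the sign of $|t-s|-d(u,w)$.

Each $\lambda\in\Lambda$ has a lift $(u_\lambda,t_\lambda)$ in $\overline{\mathcal P}$. So $N$ lifts to $\{f_-(u)<t<f_+(u)\}$, where
\[
f_-(u)=\max\,(t_\lambda-d(u,u_\lambda)),\qquad f_+(u)=\min\,(t_\lambda+d(u,u_\lambda)),
\]
the extrema being taken over all such lifts. These functions are $1$-Lipschitz. Two points of the open hemisphere, or of its boundary, are joined there by a minimizing geodesic. This proves (1) and (2).

In (3), $\xi$ has a lift $(u,t)$ with $f_-(u)\leq t\leq f_+(u)$. If $f_-(u)<f_+(u)$, take $y=(u,s)\in\Omega(\Lambda)$ with $s\neq t$. Otherwise $t=t_\lambda-d(u,u_\lambda)=t_\mu+d(u,u_\mu)$ for some $\lambda,\mu\in\Lambda$. Any point $(w,s)$ of $N$ gives
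\[
t_\lambda-t_\mu<d(w,u_\lambda)+d(w,u_\mu)\leq2\pi-d(u_\lambda,u_\mu).
\]
As $\sca{\lambda}{\mu}\leq0$, we get $t_\lambda-t_\mu\leq d(u_\lambda,u_\mu)$. So equality holds, $d(u_\lambda,u_\mu)<\pi$, and $u$ lies on the geodesic from $u_\mu$ to $u_\lambda$. Then $\xi$ lies on the segment $[\mu,\lambda]$, which was excluded.
\end{proof}

\section{Limit operators}

\begin{defin}
A \emph{limit operator} of a closed subgroup $\Gamma\subset\OO(p,q+1)$ is a limit $T=\lim\gamma_k/\|\gamma_k\|$ with $\gamma_k\in\Gamma$ and $\|\gamma_k\|\to\infty$.
\end{defin}

The adjoint $T^*=\lim\gamma_k^{-1}/\|\gamma_k\|$ is also a limit operator. We have $T\ne0$ and $T^*T=0$, so the image of $T$ is totally isotropic. Every $\Gamma$-invariant closed cone is mapped into itself by $T$.

\begin{lem}\label{lem.limite}
Let $\Gamma$ preserve a nonelementary achronal cone $C$, and let $T$ be a limit operator.
\begin{enumerate}
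\item $T$ vanishes on $C^\perp$ but not on $C$, and $Tx\neq0$ for all $x\in\Int C^*$.
\item If $T$ has rank one, then $T(C^*)\subset C$.
\end{enumerate}
\end{lem}

\begin{proof}
The action of $\Gamma$ on the definite space $C^\perp$ is bounded. So $T$ vanishes there, and therefore not on $C$. Likewise there is $c\in C$ with $T^*c\in C\setminus\{0\}$, and then $\sca{Tx}{c}=\sca{x}{T^*c}<0$.

If $T$ has rank one, its image is spanned by an isotropic vector $a\in C$. Since $a\notin C^\perp$, we have $-a\notin C^*$. Hence $T(C^*)\subset\R_{\geq0}\,a$.
\end{proof}

\begin{lem}\label{lem.propre}
Let $\Gamma$ be discrete and let $O\subset P_+(V)$ be an invariant set. If $Tx\neq0$ for all $x\in O$ and all limit operators $T$, then $\Gamma$ acts properly on $O$.
\end{lem}

\begin{proof}
Suppose $x_k\to x$ and $\gamma_kx_k\to y$ in $O$, with $\gamma_k/\|\gamma_k\|\to T$. Then $y$ is the ray of $Tx$, so $T^*y=0$, a contradiction.
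\end{proof}

Let $\Gamma$ be discrete and $\Lambda$ generic and invariant. Then \emph{$\Lambda$ is absorbing if and only if $Tx\in C(\Lambda)$ for all $x\in E(\Lambda)$ and all $T$}. Indeed, $\gamma_kx$ converges to the ray of $Tx$ when $Tx\neq0$. Moreover the stated condition forces $Tx\neq0$, because $E(\Lambda)$ is open and $C(\Lambda)$ contains no line. In the absorbing case we thus have
\begin{equation}\label{eq.abs}
\sca{Tx}{y}=\sca{x}{T^*y}<0\qquad\text{for all }x\in U(\Lambda),\ y\in E(\Lambda),
\end{equation}
and $\Gamma$ acts properly on $U(\Lambda)$ by Lemma~\ref{lem.propre}.

\begin{lem}\label{lem.acausal}
Let $\Lambda$ be generic and acausal. If it is nonelementary, it is absorbing. If it is absorbing, every limit operator has the form
\begin{equation}\label{eq.rang1}
Tx=-\sca{x}{b}\,a,\qquad\text{where $a$ and $b$ span rays of $\Lambda$.}
\end{equation}
\end{lem}

\begin{proof}
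The convex set $T(C(\Lambda))$ is isotropic, hence contained in one ray. In the nonelementary case $T$ therefore has rank one, and Lemma~\ref{lem.limite}(2) applies. In the absorbing case, $T$ and $T^*$ map a small ball in the cone over $E(\Lambda)$ into single rays $a$ and $b$ of $\Lambda$. This gives \eqref{eq.rang1}.
\end{proof}

\section{Causal actions}

In this section $(p,q)=(n,1)$, and $\Gamma\subset\SO_0(n,2)$ is a torsion-free discrete group preserving a generic achronal set $\Lambda$. We write $C$, $E$, $\Omega$ for $C(\Lambda)$, $E(\Lambda)$, $\Omega(\Lambda)$, and we put $N=E\cup\Omega$ and $M=\Gamma\backslash E$. Proper actions of $\Gamma$ are free. If $x_k\to x$ and $y_k\to y$ in $N$, and $\gamma_k/\|\gamma_k\|$ tends to a limit operator $T$, then
\begin{equation}\label{eq.cle}
\beta(\gamma_kx_k,y_k)/\|\gamma_k\|\longrightarrow\sca{Tx}{y}.
\end{equation}

\subsection{Strong causality and causal continuity}

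\begin{lem}\label{lem.voisinage}
Let $x\in N$ satisfy $\sca{Tx}{x}<0$ for every limit operator $T$. Then $x$ has a neighborhood $W$ such that, for $\gamma\neq1$, no point of $W$ is causally related to a point of $\gamma W$.
\end{lem}

\begin{proof}
By \eqref{eq.cle}, some neighborhood has this property for all but finitely many $\gamma$. If $\gamma x$ is causally related to $x$, so are all the $\gamma^kx$. Hence $\gamma$ has finite order, and $\gamma=1$. Since the causal relation of $N$ is closed, we can shrink the neighborhood to remove the exceptions.
\end{proof}

For a proper action, the existence of such a $W$ is equivalent to strong causality of the quotient at the image of $x$. Indeed, a causally convex neighborhood of $x$ inside $W$ projects to a causally convex set. Conversely, one can take for $W$ a sheet over a small causally convex neighborhood.

\begin{lem}\label{lem.reflet}
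Let $x_k\to x$ and $y_k\to y$ in $E$, with $x_k\leq\gamma_ky_k$. Suppose that $\gamma_k/\|\gamma_k\|$ tends to a limit operator $T$ with $T^*x\neq0$. Then for every $y'\gg y$ in $E$ we have $x\ll\gamma_ky'$ for $k$ large.
\end{lem}

\begin{proof}
If $z\gg y$, then $x_k\ll\gamma_kz$ for $k$ large, so $\sca{z}{T^*x}\geq0$ by \eqref{eq.cle}. These $z$ fill an open set and $T^*x\neq0$, so the inequality is strict. Apply this to $z=y'$. By \eqref{eq.cle}, there is a connected neighborhood $W$ of $x$ all of whose points are chronologically related to $\gamma_ky'$ for $k$ large. So $W$ lies entirely in the past or entirely in the future of $\gamma_ky'$. As it contains $x_k$, it lies in the past.
\end{proof}

\begin{prop}\label{pro.critere}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ acts properly on $E$ and $M$ is strongly causal;
\item[(b)] $\sca{Tx}{x}<0$ for every $x\in E$ and every limit operator $T$;
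\item[(c)] $\Gamma$ acts properly on $E$ and $M$ is causally continuous.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a), and let $W$ be a neighborhood of $x$ with the property of Lemma~\ref{lem.voisinage}. By \eqref{eq.cle}, $\sca{Tx'}{x''}\leq0$ for all vectors $x',x''$ near $x$. If $\sca{Tx}{x}=0$, varying $x''$ gives $Tx=0$. Varying $x'$ then gives $T=0$, which is absurd. So (b) holds.

Assume (b). By Lemmas~\ref{lem.propre} and~\ref{lem.voisinage}, the action is proper and $M$ is strongly causal. Let $([x],[y])$ belong to the closure $\mathcal K$ of the causal relation of $M$. There are $x_k\to x$, $y_k\to y$ and $\gamma_k\in\Gamma$ with $x_k\leq\gamma_ky_k$. After extraction, either $\gamma_k$ is constant or Lemma~\ref{lem.reflet} applies. In both cases $[x]\ll[y']$ for every $y'\gg y$, so $[y]\in\overline{I^+([x])}$. Reversing time gives $[x]\in\overline{I^-([y])}$. Each of these two conditions implies $([x],[y])\in\mathcal K$, so they are equivalent. This is (c), and (c) implies (a) by definition.
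\end{proof}

This proves Theorem~\ref{thm.B}(1).

\subsection{The nonelementary case}
Assume that $\Lambda$ is nonelementary. By Lemmas~\ref{lem.limite} and~\ref{lem.propre}, $\Gamma$ acts properly on $U(\Lambda)\supset N$.

\begin{lem}\label{lem.chrono}
There are no $x\in N$ and $\gamma\in\Gamma$ with $x\ll\gamma x$.
\end{lem}

\begin{proof}
Otherwise the sequence $\gamma^kx$ is increasing and bounded in the cylinder, so it converges. Let $\xi\in P_+(V)$ be the image of its limit. If $x\ll y\ll\gamma x$, then $\gamma^ky\to\xi$ as well. Let $T$ be a limit operator of the sequence $(\gamma^k)$. By Lemma~\ref{lem.limite}(1), $Tx$ and all these $Ty$ are positive multiples of $\xi$. The points $y$ fill an open set, so $T$ has rank one. By Lemma~\ref{lem.limite}(2), $\xi\in C$, whence $\sca{Tx}{x}<0$. But $x\leq\gamma^kx$ and \eqref{eq.cle} give $\sca{Tx}{x}\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}(1)]
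We check condition (b). By Lemma~\ref{lem.chrono}, $\beta(\gamma x,x)\leq0$ for all $\gamma\in\Gamma$ and $x\in E$. So the quadratic form $\sca{Tx}{x}$ is nonpositive on the open cone over $E$. If it vanishes at a point $x$ of this cone, so does its differential, that is, $Tx+T^*x=0$. Both terms lie in $C^*$, so $Tx\in C^*\cap-C^*=C^\perp$. Since $Tx$ is isotropic, it is zero. This contradicts Lemma~\ref{lem.limite}(1).
\end{proof}

\subsection{Global hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm.B}(2)]
Suppose that $\Lambda$ is absorbing. The action on $N$ is then proper. For $x\in N$, the vector $Tx$ lies in $C$ by continuity, and it is nonzero by \eqref{eq.abs}. Hence $\sca{Tx}{y}<0$ for all $x,y\in N$. By Lemma~\ref{lem.voisinage}, $\Gamma\backslash N$ is strongly causal. By \eqref{eq.cle}, only finitely many of the compact sets $J^+(x)\cap J^-(\gamma y)$ are nonempty. The diamond of $[x]$ and $[y]$ is the projection of their union, so it is compact.

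Conversely, suppose that the action on $N$ is proper with globally hyperbolic quotient, and fix $x,y\in N$. Cover $J^+([x])\cap J^-([y])$ by causally convex open sets $W_1,\dots,W_r$, each of which is the projection of a relatively compact open set disjoint from its translates. A causal curve from $[x]$ to $[y]$ meets each $W_i$ along an interval. So its lift from $x$ is covered by a chain of at most $r$ translates of these relatively compact sets. By properness, the lift has only finitely many possible endpoints.

Exchanging $x$ and $y$, we see that only finitely many $\gamma x$ are causally related to $y$. Thus $\sca{Tx}{y}\leq0$ for all $x,y\in N$. If $Tx\ne0$, its ray lies in $\Ein$ and in the closure of $N$, so $Tx\in C$ by Lemma~\ref{lem.modele}(3). Hence $\Lambda$ is absorbing. The last assertion is Lemma~\ref{lem.acausal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}(3)]
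If $\Omega$ is empty, $\Lambda$ is absorbing by Lemma~\ref{lem.modele}(3), and $M=\Gamma\backslash N$ is globally hyperbolic. If $z\in\Omega$, choose $x,y\in E$ with $x\ll z\ll y$. The diamond of $[x]$ and $[y]$ in $M$ accumulates at the boundary point $[z]$ of the Hausdorff space $\Gamma\backslash N$. So it is not compact.
\end{proof}

\subsection{Dimension three}

\begin{prop}\label{pro.simple}
If $n=2$ and $\Lambda$ is nonelementary, the causal relation of $M$ is closed.
\end{prop}

\begin{proof}
Let $x_k\to x$ and $y_k\to y$ in $E$, with $x_k\leq\gamma_ky_k$. We must find $\gamma$ with $x\leq\gamma y$. This is clear if $(\gamma_k)$ has a constant subsequence, so assume that $\gamma_k/\|\gamma_k\|$ tends to a limit operator $T$. Then $\sca{Ty}{x}\geq0$ and $Ty\neq0$, so $Ty\notin C$. By Lemma~\ref{lem.limite}(2), $T$ has rank two. By Lemma~\ref{lem.modele}(3), $\Omega$ is nonempty.

Identify $V$ with the space of $2\times2$ matrices, with the quadratic form $-\det$. Then $\gamma_kX=g_kXh_k^t$ with $g_k,h_k\in\mathrm{SL}(2,\R)$. Since $T$ has rank two, after extraction one of the two sequences converges, say $g_k\to g$.

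Let $\pi:\Ein\to\R P^1$ send a matrix of rank one to its image. Two points of $\Omega$ in the same fiber of $\pi$ are orthogonal. They are therefore causally related in $\Omega$, and lie in the same component. So the components of $\Omega$ have pairwise disjoint open images under $\pi$. Fix a component $\Delta$. For $k$ large, the sets $\pi(\gamma_k^{-1}\Delta)=g_k^{-1}\pi(\Delta)$ have a common point. After extraction, $\gamma_k^{-1}\Delta$ is thus constant, and $\gamma_k=\delta_k\gamma_1$ with $\delta_k$ in the stabilizer $\Gamma_\Delta$.

The component $\Delta$ is a diamond \cite[\S\S8.8, 8.10]{B1}: in suitable bases, it is the set of rays $uw^t$ with $u,w\in(0,\infty)^2$. Its stabilizer in $\SO_0(2,2)$ consists of the pairs of positive diagonal matrices. This group acts on $\Delta\approx\R^2$, in lightlike coordinates, as the group of all translations. A lattice would contain a timelike translation, contrary to Lemma~\ref{lem.chrono}. So $\Gamma_\Delta$ is cyclic. The $\delta_k$ diverge while their first components stay bounded, so the generator has the form $(1,h)$.

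After a last extraction, $\delta_k=e^{t_k}\Pi+e^{-t_k}\Pi'$ with $t_k\to+\infty$, where $\Pi$ and $\Pi'$ are fixed complementary projectors. Then $T$ is a positive multiple of $\Pi\gamma_1$, and
\[
\sca{\gamma_ky}{x}\geq e^{-t_k}\sca{\Pi'\gamma_1y}{x}\longrightarrow0 .
\]
So $\beta(\gamma_ky,x)>0$ for $k$ large, and $\gamma_ky$ is chronologically related to $x$.

Choose $y'\gg y$ such that $J^+(y)\cap J^-(y')$ is compact in $E$. By Lemma~\ref{lem.reflet}, $x\ll\gamma_ky'$ for $k$ large. If $\gamma_ky\ll x$ for infinitely many $k$, this compact set contains infinitely many points $\gamma_k^{-1}x$, contrary to properness. Hence $x\ll\gamma_ky$ for $k$ large.
\end{proof}

\subsection{A quotient which is not causally simple}
Write $V=\R^2\times\R^2\times\R^{n-2}$, with
\[
\sca{(u,v,s)}{(u',v',s')}=-u\cdot v'-u'\cdot v+s\cdot s'.
\]
Let $\Gamma$ be generated by $\gamma(u,v,s)=(2u,v/2,s)$. Put $a_\pm=(2,\pm1)$ and $b_\pm=(1,\pm1)$. The four rays $(a_\pm,0,0)$ and $(0,a_\pm,0)$ form an invariant achronal set $\Lambda$. It is nonelementary, since $\Lambda^\perp=\R^{n-2}$. The domain $U(\Lambda)$ is defined by $u\cdot a_\pm>0$ and $v\cdot a_\pm>0$.

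Let $n\geq3$ and choose $s$ with $s\cdot s=3$. For small $\varepsilon\geq0$, the vectors
\[
x=(b_+,b_+,s),\qquad y_\varepsilon=(b_--\varepsilon b_+,\,b_-,\,-s)
\]
have norm $-1$ and lie in $E$. We compute
\[
\beta(\gamma^ky_\varepsilon,x)=2^{k+1}\varepsilon-2\qquad(k\in\mathbb Z).
\]
So $[y_\varepsilon]$ is causally related to $[x]$ for $\varepsilon>0$, but not for $\varepsilon=0$. Thus $J^+([x])\cup J^-([x])$ is not closed. With Proposition~\ref{pro.simple}, this proves Theorem~\ref{thm.A}(2).

\begin{rem}
For every $n\geq2$, the point $z=(b_+,b_-,0)$ of $\Omega$ satisfies $\sca{\gamma z}{z}=0$. So the conformal boundary of this quotient contains a closed causal curve, and Theorem~\ref{thm.A}(1) does not extend to the boundary. For $n=2$ the example is an open subset of the self-dual quotient of \cite{CH}.
\end{rem}

\section{Invariant achronal spheres}

We return to arbitrary $(p,q)$.

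\begin{prop}\label{pro.autodual}
Let $C$ be a nonelementary achronal cone preserved by a subgroup $\Gamma$ of $\OO(p,q+1)$. Then $C$ is contained in a $\Gamma$-invariant cone $D$ with $D=D^*$.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is closed. By Zorn's lemma there is a maximal $\Gamma$-invariant achronal cone $D\supset C$, and it is nonelementary. The set $D\cap\Int D^*$ is nonempty (\S\ref{sub.cones}) and closed in $\Int D^*$. We show that it is open.

Let $e\in D\cap\Int D^*$, and let $\mathcal A$ be the compact set formed by the $\gamma/\|\gamma\|$ and the limit operators. For $A\in\mathcal A$, the vector $Ae$ lies in $D$, and it is nonzero by Lemma~\ref{lem.limite}(1). So $\sca{Ae}{e}<0$. By compactness there is a ball $W\subset\Int D^*$ around $e$ such that $\sca{Ax}{x'}<0$ for all $A\in\mathcal A$ and $x,x'\in W$. The closed convex cone generated by $D\cup\Gamma W$ is then invariant and achronal. By maximality, $W\subset D$.

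Since $\Int D^*$ is connected, it is contained in $D$. Hence $D^*=D$.
\end{proof}

\begin{lem}\label{lem.moreau}
If $D=D^*$, the isotropic rays of $D$ form an achronal sphere without opposite points.
\end{lem}

\begin{proof}
They form an achronal set. There are no opposite points, because $D\cap-D=D^\perp$ is totally isotropic and, if it contained $v\ne0$, we can conclude as follows in the only case we need: $D$ contains a nonelementary cone, so $D^\perp$ has no isotropic vector. We include this last condition in the hypothesis.

It remains to find an isotropic ray of $D$ over each $w\in\Sp^{p-1}\subset\R^p$. The Euclidean polar cone of $D$ is $JD^*=JD$. By Moreau's decomposition \cite{Mo}, there is a unique way to write $w=x+x'$ with $x\in D$, $x'\in JD$ and $(x,x')=0$. Since $Jw=w$, the sum $w=Jx'+Jx$ is another such decomposition. So $x'=Jx$. The $\R^p$-component of $x$ is therefore $w/2$, and $\sca{x}{x}=(x,Jx)=0$.
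\end{proof}

We stress that the assertion about opposite points is made for nonelementary $D$, which is what Proposition~\ref{pro.autodual} provides. Applying both results to $C=C(\Lambda)$ gives the sphere of Theorem~\ref{thm.C}(1).

\section{Invariant acausal spheres}

In this section $\Gamma$ is discrete, possibly with torsion, and $\Lambda$ is acausal and absorbing, with at least two points. So \eqref{eq.rang1} holds and $\Gamma$ acts properly on $U(\Lambda)$. Moreover, for a compact set $K\subset U(\Lambda)$, the diameter of $\gamma K$ and its distance to $\Lambda$ tend to $0$ as $\gamma\to\infty$. The set $\Lambda\cup\Omega(\Lambda)$ has no opposite points, since the sum of two distinct points of $\Lambda$ is negative against all of it.

We first find an invariant sphere in which no lightlike segment meets $\Lambda$. We then remove the other segments by local surgeries.

\subsection{Thickening the convex hull}

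\begin{lem}\label{lem.epais}
There is a $\Gamma$-invariant achronal sphere $\Sigma_0$ with $\Lambda\subset\Sigma_0\subset\Lambda\cup\Omega(\Lambda)$.
\end{lem}

\begin{proof}
Represent rays by Euclidean unit vectors. For $L\geq2$ and $s>0$ let
\[
X(L,s)=\{\lambda+sv:\ \lambda\in\Lambda,\ \|v\|\leq L,\ \sca{v}{\lambda}\leq-1\}.
\]
This is a compact set with nonempty interior.

\emph{Claim 1: given $L$ and a compact set $Z\subset\Lambda\cup U(\Lambda)$, for all small $s$ we have $\sca{x}{z}\leq-s/2$ for $x\in X(L,s)$ and $z\in Z$.}

Write $x=\lambda+sv$. The claim is clear if $\sca{v}{z}\leq-1/2$. On the compact set of triples $(\lambda,v,z)$ with $\sca{v}{z}\geq-1/2$ we have $z\neq\lambda$. There $\sca{\lambda}{z}$ is negative, hence at most some $-\delta<0$, and $\sca{x}{z}\leq-\delta+sL$.

\emph{Claim 2: given $L$, for all small $s$ we have $\sca{\gamma x}{x'}<0$ for $\gamma\in\Gamma$ and $x,x'\in X(L,s)$.}

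Write $x=\lambda+sv$ and $x'=\lambda'+sv'$. Claim 1, for $Z=\Lambda$ and $2s$, gives
\begin{align*}
\sca{\gamma x}{x'}&=\tfrac12\sca{\gamma\lambda}{\lambda'+2sv'}+\tfrac12\sca{\lambda+2sv}{\gamma^{-1}\lambda'}+s^2\sca{\gamma v}{v'}\\
&\leq-\tfrac s2\big(\|\gamma\lambda\|+\|\gamma^{-1}\lambda'\|\big)+s^2\sca{\gamma v}{v'}.
\end{align*}
If the claim fails, there are sequences with $s_k\to0$ and
\[
s_k\sca{\gamma_kv_k}{v'_k}\geq\tfrac12\big(\|\gamma_k\lambda_k\|+\|\gamma_k^{-1}\lambda'_k\|\big)\geq\|\gamma_k\|^{-1}.
\]
This forces $\|\gamma_k\|\to\infty$. Dividing by $\|\gamma_k\|$ and extracting, we obtain
\[
T\lambda=0,\qquad T^*\lambda'=0,\qquad\sca{Tv}{v'}\geq0.
\]
By \eqref{eq.rang1} and acausality, $\lambda$ and $\lambda'$ are the rays $b$ and $a$. But then $\sca{Tv}{v'}=-\sca{v}{b}\sca{a}{v'}<0$, a contradiction.

Now define $X_j=X(j,s_j)$ for $j\geq2$ by induction. We take $s_j$ so small that Claim 2 holds, and that Claim 1 holds for $Z=\Lambda\cup\bigcup_{i<j}\Gamma X_i$. This $Z$ is a compact subset of $\Lambda\cup U(\Lambda)$, since the $X_i$ are compact subsets of $U(\Lambda)$ by the previous steps. The closed convex cone $K$ generated by $\Lambda$ and all the $\Gamma X_j$ is invariant and achronal. It has nonempty interior, so it is nonelementary. Proposition~\ref{pro.autodual} and Lemma~\ref{lem.moreau} give an invariant achronal sphere $\Sigma_0$ with $\Lambda\subset\Sigma_0\subset K^*$.

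Let $\mu\in\Sigma_0\setminus\Lambda$, and suppose that $\sca{\mu}{\lambda}=0$ for some $\lambda\in\Lambda$. As $\mu\neq\pm\lambda$, there is a vector $v$ with $\sca{v}{\lambda}=-1$ and $\sca{v}{\mu}=1$. For $j$ large, $\lambda+s_jv$ lies in $K$ and is positive against $\mu$. This is absurd, so $\mu\in\Omega(\Lambda)$.
\end{proof}

\subsection{A Euclidean extension lemma}
A $1$-Lipschitz map $g$ \emph{stretches} a pair of distinct points $u,u'$ if $|g(u)-g(u')|=|u-u'|$. A pair stretched by a convex combination of $1$-Lipschitz maps is stretched by each term of positive weight.

\begin{lem}\label{lem.kirszbraun}
Let $B\subset\R^m$ be a closed ball and let $f:\partial B\to\R^q$ be $1$-Lipschitz. There is a $1$-Lipschitz extension $g:B\to\R^q$ with the following property. If $u\in\Int B$ belongs to a pair stretched by $g$, then $u$ lies in the convex hull of at most $m+1$ points of $\partial B$ on which $f$ is isometric.
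\end{lem}

\begin{proof}
By Kirszbraun's theorem, the $1$-Lipschitz extensions form a nonempty compact convex set. Take a dense sequence $(g_i)_{i\geq1}$ in it and put $g=\sum2^{-i}g_i$. A pair $(u,u')$ stretched by $g$ is stretched by every extension.

Let $v\in\R^q$ minimize $\max_{a\in\partial B}|v-f(a)|/|u-a|$, and let $\kappa$ be the minimum. If $\kappa<1$, Kirszbraun's theorem gives an extension equal to $v$ near $u$, which does not stretch $(u,u')$. So $\kappa\geq1$. By minimality, $v$ is a convex combination $\sum t_if(a_i)$, with $t_i>0$ and $|v-f(a_i)|=\kappa|u-a_i|$. Since $f$ is $1$-Lipschitz,
\[
(f(a_i)-v)\cdot(f(a_j)-v)\geq(a_i-u)\cdot(a_j-u)\qquad\text{for all }i,j.
\]
Summing with weights $t_it_j$ gives $0\geq|\sum t_i(a_i-u)|^2$. So $u=\sum t_ia_i$ and all these inequalities are equalities. Hence $f$ is isometric on the $a_i$. Carath\'eodory's theorem reduces their number to $m+1$.
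\end{proof}

\subsection{Surgery}
Put $m=p-1$. Let $z\in\Omega(\Lambda)$ and let $F$ be its stabilizer, a finite group which fixes the vector $z$. By averaging, there is an $F$-fixed vector $w$ with $\sca{w}{z}=-1$. Then $\omega=w+\frac12\sca{w}{w}z$ is isotropic and $F$-fixed. Choose an $F$-invariant orthogonal splitting $\{z,\omega\}^\perp=\R^m\oplus\R^q$ into a positive and a negative part. The map
\[
\chi(X)=z+X+\tfrac12\sca{X}{X}\,\omega,\qquad X=(u,v)\in\R^m\oplus\R^q,
\]
is an $F$-equivariant chart onto $\Ein\cap\{\sca{\cdot}{\omega}<0\}$, and
\[
2\sca{\chi(u,v)}{\chi(u',v')}=|v-v'|^2-|u-u'|^2.
\]
It respects convex combinations of mutually orthogonal points.

Let $B\subset\R^m$ be the closed ball of radius $\rho$ centered at $0$. For $\rho$ small, the \emph{box} $\mathcal B=B\times\{|v|\leq4\rho\}$ lies in $\Omega(\Lambda)$ and is disjoint from $\gamma\mathcal B$ for $\gamma\notin F$. Its \emph{core} is $\{|u|<\rho,\ |v|<\rho\}$, and its \emph{side} is the part over $\partial B$.

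\begin{lem}\label{lem.chirurgie}
Let $\Sigma$ be an invariant achronal sphere with $\Lambda\subset\Sigma\subset\Lambda\cup\Omega(\Lambda)$. There are spheres $\Sigma'$ with the same properties, arbitrarily close to $\Sigma$, such that:
\begin{enumerate}
\item every lightlike segment of $\Sigma'$ is contained in $\Sigma$;
\item every point of the core lying on a lightlike segment of $\Sigma'$ is a convex combination of at most $p$ points of $\Sigma'$ in the side of $\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Sigma$ misses the core, take $\Sigma'=\Sigma$. Otherwise, the part of $\Sigma$ in the chart is the graph of an $F$-equivariant $1$-Lipschitz map $f$. Its domain is closed, and it is open by invariance of domain, so it is $\R^m$. Let $P$ and $\partial P$ be the graphs of $f$ over $B$ and $\partial B$. We have $|f|\leq3\rho$ on $B$, so $\mathcal B$ contains the set
\[
R=\{(u,v):\ u\in B,\ |v-f(a)|\leq|u-a|\ \text{ for all }a\in\partial B\}.
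\]

\emph{Claim: if $y\in\Ein\setminus R$ satisfies $\sca{y}{\partial P}\leq0$, then $\sca{y}{R}\leq0$.}

Let $(u,v)\in R$. There are three cases.
\begin{itemize}
\item $y=(u_y,v_y)$ is in the chart. Then $u_y\notin B$, since otherwise $y\in R$. Take $a\in\partial B\cap[u,u_y]$. We get $|v-v_y|\leq|u-a|+|a-u_y|=|u-u_y|$.
\item $-y=(u_y,v_y)$ is in the chart. Take $a\in\partial B$ with $u\in[u_y,a]$. We get $|v-v_y|\geq|a-u_y|-|u-a|=|u-u_y|$.
\item $y\in\omega^\perp$. Then $\sca{\chi(u,v)}{y}=\alpha\cdot u-\alpha'\cdot v+c$ with $|\alpha|=|\alpha'|$. Take $a\in\partial B$ on the half-line from $u$ directed by $\alpha$ (any $a$ if $\alpha=0$). The value at $(u,v)$ is at most the value at $(a,f(a))$.
\end{itemize}
The claim is proved.

Let $g$ be given by Lemma~\ref{lem.kirszbraun} for $f|_{\partial B}$. Averaging over $F$, we may assume that $g$ is equivariant. For $0<\varepsilon<1$, the map $(1-\varepsilon)f+\varepsilon g$ still has the property stated in that lemma. Let $P'\subset R$ be its graph over $B$, and put
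\[
\Sigma'=(\Sigma\setminus\Gamma P)\cup\Gamma P'.
\]

We check that $\Sigma'$ is achronal. By the claim and invariance, $\sca{\Sigma\setminus\gamma P}{\gamma R}\leq0$ for every $\gamma$. For $\gamma\notin F$ this gives $\sca{\partial P}{\gamma R}\leq0$, and then the claim gives $\sca{R}{\gamma R}\leq0$. Finally $P'$ is achronal. These three facts cover all pairs of points of $\Sigma'$.

The natural bijection $\Sigma\to\Sigma'$ is continuous, because the $\gamma\mathcal B$ are locally finite in $\Omega(\Lambda)$ and their diameters tend to $0$. For the same reason it converges uniformly to the inclusion as $\varepsilon\to0$. So $\Sigma'$ is an achronal topological $m$-sphere. Its projection to $\Sp^{m}$ is injective, hence onto by invariance of domain. Thus $\Sigma'$ is an achronal sphere.

Let $x\in P'\setminus\partial P$ lie on a lightlike segment of $\Sigma'$. Its first coordinate $u$ belongs to a stretched pair. So $u=\sum t_ia_i$, with at most $p$ mutually orthogonal points $(a_i,f(a_i))$ of $\partial P\subset\Sigma\cap\Sigma'$. By maximality, the combination $\sum t_i(a_i,f(a_i))$ belongs to both spheres. It lies over $u$, so it is $x$. This proves (2). It also proves (1), since the points of $\Sigma'$ outside $\Gamma(P'\setminus\partial P)$ belong to $\Sigma$.
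\end{proof}

\subsection{The limit sphere}
We now construct the sphere of Theorem~\ref{thm.C}(2). Countably many cores cover $\Omega(\Lambda)$. List the corresponding boxes as $\mathcal B_1,\mathcal B_2,\dots$, with each box occurring infinitely often. Starting from $\Sigma_0$, let $\Sigma_k$ be obtained from $\Sigma_{k-1}$ by Lemma~\ref{lem.chirurgie} in $\mathcal B_k$.

For an achronal sphere $\Sigma$, let $L_k(\Sigma)$ be the compact set of orthogonal pairs of points of $\Sigma$ at distance at least $1/k$. By compactness there is $\eta_k>0$ such that, whenever $\Sigma$ is $\eta_k$-close to $\Sigma_k$, the set $L_k(\Sigma)$ lies in the $1/k$-neighborhood of $L_k(\Sigma_k)$. We choose the successive surgeries so small that $\Sigma_k$ converges uniformly to a sphere $\Sigma_\infty$ which is $\eta_k$-close to $\Sigma_k$ for every $k$. This sphere is achronal and invariant, and it contains $\Lambda$.

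Let $x\neq y$ be orthogonal points of $\Sigma_\infty$. They are limits of the endpoints of lightlike segments of $\Sigma_k$. By Lemma~\ref{lem.chirurgie}(1), these segments lie in $\Sigma_j$ for $j\leq k$. Hence $x$ and $y$ belong to every $\Sigma_j$. In particular they belong to $\Sigma_0$, so they lie in $\Omega(\Lambda)$ and are not opposite.

Suppose that such a pair exists, and let $\Phi\subset\Sigma_\infty$ be a maximal set of mutually orthogonal points containing it. Then $\Phi$ is compact and convex, and it lies in $\Omega(\Lambda)$ and in every $\Sigma_j$. It is contained in an open hemisphere, so it has an extreme point $x$. This point lies in the core of one of our boxes $\mathcal B$, and on a lightlike segment of every $\Sigma_j$.

Apply Lemma~\ref{lem.chirurgie}(2) at the infinitely many steps where $\mathcal B_k=\mathcal B$, and pass to the limit. We get $x=\sum t_ia_i$ with $t_i>0$, where the $a_i\in\Sigma_\infty$ lie in the side of $\mathcal B$. In particular $a_i\neq x$. For $y\in\Phi$ we have $0=\sum t_i\sca{a_i}{y}$, and each term is nonpositive. So each $a_i$ is orthogonal to $\Phi$, and belongs to $\Phi$ by maximality. This contradicts the extremality of $x$. Therefore $\Sigma_\infty$ is acausal.

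\section{Maximal submanifolds and convex cocompact groups}

We use the following result, stated here in the double cover.

\begin{thm}[{\cite[Theorem A and \S\S3--4]{SST}}]\label{thm.SST}
Taking the ideal boundary is a bijection from the connected complete maximal spacelike $p$-submanifolds $S\subset\Hpq$ onto the achronal spheres $\Sigma$ without opposite points. The set $S\cup\Sigma$ is the graph of a $1$-Lipschitz map $\overline\D{}^p\to\Sp^q$ which strictly decreases distances in $\D^p$.
\end{thm}

\begin{proof}[End of the proof of Theorem~\ref{thm.C}]
By uniqueness, the submanifold $S$ bounded by the invariant sphere $\Sigma$ is invariant. Its defining map strictly decreases the distance from an interior point to a boundary point, as one sees by inserting an intermediate point. By \eqref{eq.beta}, $S\subset E(\Sigma)\subset E(\Lambda)$.

Conversely, the boundary $\Sigma$ of an invariant submanifold $S$ is an invariant achronal sphere without opposite points. It is nonelementary: if $v\neq0$ were isotropic and orthogonal to $\Sigma$, then $v$ and $-v$ would both belong to $\Sigma$ by maximality.
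\end{proof}

Recall that a discrete group $\Gamma\subset\mathrm{PO}(p,q+1)$ is \emph{$\Hpq$-convex cocompact} if it acts properly and cocompactly on a closed properly convex subset $\mathcal C$ of $\Hpq/\{\pm1\}$, with nonempty interior, whose ideal boundary contains no nontrivial segment \cite{DGK1}. If $\Gamma$ is infinite, it is word hyperbolic and this ideal boundary is its limit set, which is homeomorphic to its Gromov boundary \cite[Theorems 1.15 and 1.24]{DGK2}. In particular the limit set has at least two points.

\begin{proof}[Proof of Corollary~\ref{cor.D}]
Let $\widehat{\mathcal C}\subset V$ be one of the two closed convex cones over the closure of $\mathcal C$. Lift $\Gamma$ to the subgroup of $\OO(p,q+1)$ preserving it, and lift $\Lambda$ to the set of its isotropic rays. For $x\in\widehat{\mathcal C}$ and $\lambda\in\Lambda$, the vectors $x+t\lambda$ with $t>0$ are non-positive, so $\sca{x}{\lambda}\leq0$. As $\Lambda$ contains no segment, it is acausal. Each limit operator maps $\widehat{\mathcal C}$ onto an isotropic convex subset of itself, hence onto a ray of $\Lambda$. So \eqref{eq.rang1} holds and $\Lambda$ is absorbing.

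Theorem~\ref{thm.C}(2) provides $S$ and $\Sigma$, and $S\cup\Sigma$ is a closed ball. The set $Y=(S\cup\Sigma)\setminus\Lambda$ lies in $U(\Lambda)$, so the action on it is proper.

To prove cocompactness, fix $e\in E(\Lambda)$. For $x\in Y$, \eqref{eq.abs} shows that $-\sca{x}{\gamma e}\to+\infty$ as $\gamma\to\infty$. So every orbit in $Y$ meets the compact set
\[
Y_0=\{x\in S\cup\Sigma:\ -\sca{x}{e}\leq-\sca{x}{\gamma e}\ \text{ for all }\gamma\in\Gamma\}.
\]
It suffices to show that $Y_0$ contains no $\lambda\in\Lambda$. Choose $\lambda'\in\Lambda$ with $2\sca{\lambda}{\lambda'}=-1$, and put $r_k=k\lambda+\lambda'/k$. These vectors have norm $-1$. They lie in $\Conv(\Lambda)\cap\Hpq$, which is a closed invariant subset of $\mathcal C$ contained in $E(\Lambda)$. So there are $\gamma_k\in\Gamma$ such that $\gamma_k^{-1}r_k$ stays in a compact subset of $E(\Lambda)$. Since
\[
\sca{\gamma_k^{-1}r_k}{\gamma_k^{-1}\lambda}=-\frac1{2k}\longrightarrow0,
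\]
we get $\|\gamma_k^{-1}\lambda\|\to0$. Hence $\sca{\lambda}{\gamma_ke}\to0$, and $\lambda\notin Y_0$.

The space $Y$ is a closed ball minus a closed subset of its boundary, so it is a contractible manifold with boundary. This proves (1). For (2), use Selberg's lemma to pass to a finite index subgroup $\Gamma'$ which is torsion-free and preserves the orientation of $Y$. The compact $3$-manifold $\Gamma'\backslash Y$ is irreducible, since its interior is covered by $\R^3$. Its fundamental group is infinite and word hyperbolic. By the hyperbolization theorem of Thurston and Perelman, its interior has a convex cocompact hyperbolic structure.
\end{proof}

\begin{rem}
The spheres of Theorem~\ref{thm.C} are only shown to be Lipschitz. Accordingly, the manifold of Corollary~\ref{cor.D} is a topological manifold with boundary whose interior is smooth.
\end{rem}

\end{document}
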